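# Stripes and optimal rates for the surface-charge model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellova, Julia and Otto proved that the energy density of a pattern-forming system of surface charges converges, globally and locally, to an undetermined constant $\sigma^*$, with error exponent $1/2$. We prove in every dimension that the optimal exponent is $1$ and that $\sigma^*=2\sqrt{7\zeta(3)/\pi^3}$, the energy density of optimal stripes. The main tool is a new calibration, which also removes the dimension restriction from Reggiani's theorem on lamellae. In ambient dimension at most $8$, we show that every periodic minimizer is exactly striped for a set of system sizes of density $0.78$.

## 1. Introduction

### The model

Let $d\ge2$ and $n=d-1$, and write points as $(x,y)\in\mathbb R^n\times\mathbb R$. For an open rectangular box $R\subset\mathbb R^n$, let $Q=R\times(0,H)$, and let $\Gamma$ be the union of its top and lateral faces. A field $b\in L^2(Q;\mathbb R^d)$ *carries* $f\in L^2(R)$ if
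$$\int_Q b\cdot\nabla\varphi+\int_R f\,\varphi(\cdot,0)=0\tag{1}$$
for all $\varphi\in H^1(Q)$ vanishing on $\Gamma$. It carries $f$ *with zero flux* if (1) holds for all $\varphi\in H^1(Q)$. For $u\in BV(R;\{\pm1\})$ carried by $b$, set
$$E(u,b,Q)=|Du|(R)+\frac12\int_Q|b|^2 .$$

Put $q_l=(-l/2,l/2)^n$ and $Q_l=q_l\times(0,l)$, with top and lateral boundary $\Gamma_l$. As in [BJO], we consider three minimal values of $L^{-n}E$:

- $\sigma(Q_L)$, over all such pairs on $Q_L$;
- $\sigma^0(Q_L)$, over pairs with zero flux;
- $\sigma^{\rm per}(Q_L)$, with $q_L$ replaced by the torus $\mathbb R^n/L\mathbb Z^n$ and the top face free.

A minimizer of the last problem is a *periodic minimizer*.

*Stripes of width $h$* are the functions $\operatorname{sign}\sin(\pi(x\cdot e-t_0)/h)$ with $|e|=1$. The torus $\mathbb R^n/L\mathbb Z^n$ admits such stripes exactly when $L/(2h)$ belongs to $\mathcal R_n=\{|m|:m\in\mathbb Z^n\}$.

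The positive constants $c,C,L_0$ depend only on $d$.

### Previous results

Bellova, Julia and Otto [BJO, Theorems 1 and 2] proved that the three densities are within $CL^{-1/2}$ of some constant $\sigma^*$. For periodic minimizers they proved
$$|l^{-n}E(u,b,Q_l)-\sigma^*|\le Cl^{-1/2},$$
and equipartition of the energy with error $Cl^{-1/4}$. Their work builds on that of Alberti, Choksi and Otto [ACO] on volume charges. I know of no later improvement for this model.

For the related Ohta–Kawasaki and Yukawa energies in dimensions $2\le n\le7$, Reggiani [R] recently proved that optimal stripes give a lower bound. He also proved that they are the only minimizers when the optimal width fits the domain exactly. His proof uses radial comparison kernels and, as he explains, does not directly extend to $n\ge8$.

### New results

Define
$$\sigma^*=2\sqrt{7\zeta(3)/\pi^3}\approx1.042,\qquad h_*=4/\sigma^*\approx3.839,\qquad \alpha=\min\{d,4\}.$$

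**Theorem 1.** Let $d\ge2$ and $L\ge L_0$.

**(a)** The global densities satisfy
$$\frac1L\le\sigma^*-\sigma(Q_L)\le\frac{2d}L,\qquad 0\le\sigma^0(Q_L)-\sigma^*\le\frac C{L^2},$$
$$-Ce^{-cL}\le\sigma^{\rm per}(Q_L)-\sigma^*\le\frac C{L^{\alpha}}.$$

**(b)** For every periodic minimizer and every $l\in[1,L]$,
$$\left|\frac{E(u,b,Q_l)}{l^{n}}-\sigma^*\right|\le\frac Cl .$$

**(c)** For every periodic minimizer and every $l\in[1,L]$,
$$\left|\frac{|Du|(q_l)}{l^n}-\frac{\sigma^*}2\right|+\left|\frac1{2l^n}\int_{Q_l}|b|^2-\frac{\sigma^*}2\right|\le \frac C{l^{1/2}}.$$
The bound improves to $C/l$ if $d\le5$, or if $d\ge6$ and $l\ge L^{(d-5)/(d-3)}$.

**(d)** The rate $1/l$ in (b) and (c) cannot be improved. For arbitrarily large $L$ there is a periodic minimizer for which both left-hand sides are at least $1/(2l)$ somewhere in every subinterval of $[1,L]$ of length $8$.

Theorem 1 rests on a sharp inequality. On a flat torus $\mathbb T=\mathbb R^n/\Lambda$, write $u=\sum_\xi\hat u(\xi)e^{i\xi\cdot x}$ and
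$$p(u)=\frac{|Du|(\mathbb T)}{|\mathbb T|},\qquad N_\lambda(u)=\sum_\xi\frac{|\hat u(\xi)|^2}{\lambda^2+|\xi|^2},\qquad Y_\lambda(h)=\frac1{\lambda^2}\Big(1-\frac{\tanh(\lambda h/2)}{\lambda h/2}\Big).$$

**Theorem 2.** Let $n\ge1$ and $\lambda>0$. Every nonconstant $u\in BV(\mathbb T;\{\pm1\})$ satisfies
$$N_\lambda(u)\ge Y_\lambda\big(2/p(u)\big),$$
with equality exactly for stripes.

For $u$ of mean zero, letting $\lambda\to0$ gives the sharp Ohta–Kawasaki inequality $p(u)^2\sum_{\xi\ne0}|\hat u(\xi)|^2|\xi|^{-2}\ge1/3$ in every dimension.

The last result gives exact periodicity when the optimal width does not fit the torus.

**Theorem 3.** Let $2\le d\le8$ and $L\ge L_0$. Let $r_1\le L/(2h_*)<r_2$, where $r_1,r_2$ are consecutive elements of $\mathcal R_n$. Suppose that, for $i=1$ or $i=2$,
$$|L/(2h_*)-r_i|\le0.39\,(r_2-r_1).$$
Then the periodic minimizers are exactly the stripes of width $L/(2r_i)$ on the torus. The set of such $L$ has asymptotic density $0.78$.

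For $2\le n\le7$, Theorem 2 is a reformulation of Reggiani's Yukawa theorem, so for $d\le8$ his result could replace it in Section 3. The new contributions are the calibration, which covers all dimensions, the optimal local estimates, and exact periodicity at incompatible sizes. The last two are new already in the physical dimension $d=3$. I do not prove exact periodicity for all $L$, nor the rate $1/l$ in (c) at all scales when $d\ge6$.

## 2. The calibration

By scaling, take $\lambda=1$. Let $u$ be nonconstant and solve $v-\Delta v=u$ on $\mathbb T$. Then $v\in W^{2,2}\cap C^1$ and $|v|<1$, and $N_1(u)$ is the mean of $uv$. Put
$$w=|\nabla v|,\qquad z=1-uv>0,\qquad\text{so that}\quad\Delta v=-uz.$$
Since $\nabla^2v=0$ a.e. on $\{w=0\}$, that set is null. On its complement define
$$\nu=\frac{\nabla v}w,\quad \Pi=I-\nu\otimes\nu,\quad S=\frac{\Pi\,\nabla^2v\,\Pi}w,\quad T=\frac{\Pi\,\nabla^2v\,\nu}w,\quad\kappa=\operatorname{tr}S .$$
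Then $\nabla\nu=S+T\otimes\nu$ and $v_{\nu\nu}=-uz-w\kappa$. This splitting of the Hessian is classical (cf. [SZ]), as is the use below of the divergence-free matrix $\Delta v\,I-\nabla^2v$ (cf. [Re]).

Fix any $h>0$ and set
$$a=\tanh(h/2),\qquad\gamma=\sqrt{1-a^2},\qquad J=a-\gamma^2h/2.$$
For $s\ge0$ define
$$Z(s)=\min\{1,\sqrt{\gamma^2+s^2}\},\qquad\phi(s)=2\int_0^s(1-Z),$$
$$g(0)=0,\qquad g'(s)=2s-\frac2{Z(s)}\int_0^sZ .$$
These functions satisfy
$$0\le\phi\le\phi(a)=J,\qquad \phi-s\phi'=Zg',\qquad sg'-g\ge\tfrac12(g')^2.\tag{2}$$
The first two statements are direct computations. For the third, note that $g''=2Z'Z^{-2}\int_0^sZ\ge0$. Since $Z(s)/s$ decreases, $\int_0^sZ\ge sZ(s)/2$, and so $g'(s)\le s$. Hence
$$sg'-g=\int_0^stg''(t)\,dt\ge\int_0^sg'g''=\tfrac12(g')^2.$$

Also $g,g'>0$ for $s>0$. Near $0$, $\phi$ is odd and analytic, while $g$ is even, analytic and $O(s^4)$. Thus $P\mapsto\phi(|P|)P/|P|$ and $P\mapsto g(|P|)P/|P|^2$ are $C^1$ on $\mathbb R^n$.

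From now on $Z,\phi,g$ are evaluated at $w$. Define
$$W_h=u\,\phi\,\nu+\frac g{w^2}(\Delta v\,I-\nabla^2v)\nabla v-v\nabla v .$$

**Proposition 4.** In the sense of distributions,
$$J|Du|+uv-a^2=\operatorname{div}W_h+\delta_h,\tag{3}$$
where $\delta_h$ is a measure satisfying
$$\delta_h\ge(w^2-a^2)_++\tfrac12(z-Z)^2+g|S|^2+wg'|T|^2\ge0.\tag{4}$$

*Proof.* The field $\phi\nu$ lies in $C^0\cap W^{1,2}$, and by (2)
$$\operatorname{div}(\phi\nu)=\phi'v_{\nu\nu}+\phi\kappa=-2uz(1-Z)+Zg'\kappa.$$
Therefore
$$\operatorname{div}(u\phi\nu)=\phi\,\nu\cdot Du-2z(1-Z)+uZg'\kappa.\tag{5}$$

Let $X$ be the middle term of $W_h$, and put $\beta(s)=g(s)/s^2$. The matrix field $\Delta v\,I-\nabla^2v$ is in $L^2$ and divergence-free, and $\beta(w)\nabla v\in W^{1,2}$. The product rule gives
$$\operatorname{div}X=\beta\big((\Delta v)^2-|\nabla^2v|^2\big)+w\beta'\big(v_{\nu\nu}\Delta v-|\nabla^2v\,\nu|^2\big).$$
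The second bracket equals $B:=w\kappa v_{\nu\nu}-w^2|T|^2$. The first equals $2B+w^2(\kappa^2-|S|^2)$. Since $2\beta+w\beta'=g'/w$,
$$\operatorname{div}X=-uzg'\kappa-(wg'-g)\kappa^2-g|S|^2-wg'|T|^2.\tag{6}$$

Finally,
$$\operatorname{div}(v\nabla v)=w^2+(1-z)^2-uv,\tag{7}$$
and the definition of $Z$ gives
$$2z(1-Z)+(1-z)^2+w^2=a^2+(w^2-a^2)_++(z-Z)^2.$$
Combining this with (5)–(7) yields (3), with
$$\begin{aligned}\delta_h={}&\big(J|Du|-\phi\,\nu\cdot Du\big)+(w^2-a^2)_++g|S|^2+wg'|T|^2\\&+(z-Z)^2+u(z-Z)g'\kappa+(wg'-g)\kappa^2 .\end{aligned}$$
By (2), the first bracket is nonnegative and the second line is at least
$$\tfrac12(z-Z)^2+\tfrac12(z-Z+ug'\kappa)^2.\qquad∎$$

**Proof of Theorem 2.** Take $h=2/p(u)$ and integrate (3):
$$\frac{\delta_h(\mathbb T)}{|\mathbb T|}=\frac{2J}h+N_1(u)-a^2=N_1(u)-Y_1(h).\tag{8}$$
This proves the inequality.

For stripes of width $h$, the potential at signed distance $t\in[-h/2,h/2]$ from an interface is
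$$V(t)=\operatorname{sign}(t)\big(1-\gamma\cosh(h/2-|t|)\big).$$
The mean of $|V|$ is $Y_1(h)$, so stripes give equality.

Conversely, suppose $\delta_h=0$, and lift to $\mathbb R^n$. By (4), $w\le a$ and $z=Z\le1$ a.e. Thus $uv=|v|$ a.e., and by continuity
$$(1-|v|)^2=\gamma^2+w^2\quad\text{everywhere}.$$
The increasing function $V$ satisfies the same equation, with $V'$ in place of $w$. Hence $\theta=V^{-1}(v)$ is continuous, $\{w>0\}=\{|\theta|<h/2\}$, and $\nabla\theta=\nu$ on this set.

By (4) again, $\nu$ is constant on each component $U$ of $\{w>0\}$, so $\theta=\nu\cdot x-t_0$ on $U$. Consequently $U$ is open and relatively closed in the slab $\{|\nu\cdot x-t_0|<h/2\}$, and therefore equals it.

These slabs are disjoint, hence parallel, and they cover $\mathbb R^n$ up to a null set. Continuity of $v$ forces $\nu$ to alternate between neighbouring slabs. Thus $u=\operatorname{sign}v$ consists of stripes of width $h$. ∎

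## 3. Global energy densities

On $\mathbb T\times(0,H)$ with free top face, the field of least energy carrying $u$ is $-\nabla\psi$, where
$$\psi(x,y)=\sum_\xi\hat u(\xi)\frac{\sinh(|\xi|(H-y))}{|\xi|\cosh(|\xi|H)}e^{i\xi\cdot x}.\tag{9}$$
The term $\xi=0$ is understood as a limit. Put $\lambda_j=(j+\frac12)\pi/H$. By the partial fraction expansion of $\tanh$, the energy per unit area is
$$\mathcal E_H(u)=p(u)+\sum_\xi\frac{\tanh(H|\xi|)}{2|\xi|}|\hat u(\xi)|^2=p(u)+\frac1H\sum_{j\ge0}N_{\lambda_j}(u).\tag{10}$$
For stripes of width $h$ this equals
$$e_H(h)=\frac2h+\frac1H\sum_{j\ge0}Y_{\lambda_j}(h)=\frac2h+\frac{4h}{\pi^3}\sum_{j\ge1\text{ odd}}\frac{\tanh(j\pi H/h)}{j^3}.$$
In particular,
$$e_H(h)\le e_\infty(h):=\frac2h+\frac{7\zeta(3)}{2\pi^3}h=\sigma^*+\sigma^*\frac{(h-h_*)^2}{2hh_*}.\tag{11}$$

For $h\le3h_*$ we have $e_H(h)\ge e_\infty(h)-Ce^{-cH}$. For $h\ge3h_*$, monotonicity of $Y_\lambda$ gives $e_H(h)\ge\frac32\sigma^*-Ce^{-cH}$. Theorem 2 therefore implies
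$$\mathcal E_H(u)\ge e_H\big(2/p(u)\big)\ge\sigma^*-Ce^{-cH}.\tag{12}$$
Constant $u$ are included by setting $e_H(\infty)=H/2$. For nonconstant $u$, the first inequality is strict unless $u$ is striped.

**Lemma 5.** If $b$ carries $u\in BV(R;\{\pm1\})$ on $R\times(0,H)$, then
$$E(u,b,R\times(0,H))\ge(\sigma^*-Ce^{-cH})|R|-\mathcal H^{n-1}(\partial R).$$

*Proof.* As in [BJO], reflect across the lateral faces, with the normal component of $b$ even, and with $u$ and the other components odd. This gives a periodic pair on a torus made of $2^n$ copies of $R$. It satisfies (1), because antisymmetrized test functions vanish on the lateral faces. Each face acquires a jump of size $2$, shared by two copies. Now apply (12). ∎

**Lemma 6.** Let $\mathcal C=(0,h)^n$ with $3\le h\le4$, let $|m|\le\frac12$ and $H\ge1$, and put $u_m=\operatorname{sign}(\frac{1+m}2h-x_1)$. Then $u_m-m$ is carried with zero flux in $\mathcal C\times(0,H)$ by a field $b_m$ satisfying
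$$|Du_m|(\mathcal C)+\frac12\int|b_m|^2\le h^ne_\infty(h)+Ce^{-cH}.$$

*Proof.* Solve the Neumann problem by a cosine series in $x_1$. The field energy is
$$h^n\,\frac{4h}{\pi^3}\sum_{j\ge1}\frac{\sin^2(j\pi(1+m)/2)}{j^3}\coth(j\pi H/h).$$
Replacing $\coth$ by $1$ costs at most $Ce^{-cH}$. The resulting sum is even in $m$, with second derivative $-\frac{\pi^2}2\log(2\cos\frac{\pi m}2)\le0$. It is therefore largest at $m=0$. Finally, $|Du_m|(\mathcal C)=2h^{n-1}$. ∎

**Proof of Theorem 1(a).** *Lower bounds.* Lemma 5 gives $\sigma(Q_L)\ge\sigma^*-2n/L-Ce^{-cL}$, and (12) gives the bound for $\sigma^{\rm per}$. A zero-flux pair can be reflected evenly without creating interfaces, and its field can be extended by zero to any height $H$. Letting $H\to\infty$ in (12) gives $\sigma^0(Q_L)\ge\sigma^*$.

*Upper bounds.* Choose $h$ with $L/h\in\mathbb N$ and $|h-h_*|\le C/L$. Then $e_\infty(h)\le\sigma^*+CL^{-2}$. Tiling $q_L$ by evenly reflected copies of the cell in Lemma 6, with $m=0$, proves the bound for $\sigma^0$.

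The stripes $\operatorname{sign}\sin(\pi x_1/h)$ have only $L/h-1$ interfaces inside $(0,L)^n$. Hence
$$\sigma(Q_L)\le e_L(h)-2/L\le\sigma^*-1/L.$$

For the periodic problem put $r=L/(2h_*)$. Using oblique stripes in (11),
$$\sigma^{\rm per}(Q_L)\le\sigma^*+CL^{-2}\operatorname{dist}(r,\mathcal R_n)^2.\tag{13}$$
It remains to bound the distance.

- For $n=1$ it is at most $1$.
- For $n=2$, subtracting the largest possible square from $r^2$ twice leaves a remainder $O(r^{1/2})$. The distance is thus $O(r^{-1/2})$.
- For $n\ge3$, every positive integer congruent to $1$ modulo $4$ is a sum of three squares, by Legendre's theorem. The distance is thus $O(1/r)$. ∎

**Proof of Theorem 1(d).** For large $L$, all minimizers of $e_L$ lie in $[h_*/3,3h_*]$. On this interval $e_L-e_\infty=O(e^{-cL})$ in $C^2$, and $e_\infty''>0$. So the minimizer $h_L$ is unique, is continuous in $L$, and tends to $h_*$.

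By the intermediate value theorem, there are arbitrarily large $L$ with $L/(2h_L)\in\mathbb N$. For these $L$, axis-parallel stripes of width $h_L$ are periodic minimizers by (12). Both $E(u,b,Q_l)$ and $|Du|(q_l)$ jump by at least $2l^{n-1}$ when a face of $q_l$ crosses an interface. Such values of $l$ recur with period $2h_L<8$. On one side of each jump, the limiting error is at least $l^{n-1}$. ∎

## 4. The optimal local estimate

Let $(u,b)$ be a periodic minimizer. Then $b=-\nabla\psi$, with $\psi$ given by (9) for $H=L$. The function $-\partial_y\psi$ is the harmonic extension to the slab $0<y<2L$ of the data $u$ on both faces. Thus
$$|\partial_y\psi|\le1,\tag{14}$$
and $\psi$ is continuous up to $y=0$.

We first use minimality to bound the potential, in the spirit of the first-variation argument of [ACO].

**Lemma 7.** If $n\ge2$, then $|\psi|\le C$, and the $C^{0,3/4}$ norm of $\psi(\cdot,0)$ is at most $C$.

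*Proof.* By the maximum principle, after a translation and a change of sign we may assume $M:=\max|\psi|=\psi(0,0)$. By (14), $M-\psi(0,1)\le1$. Harnack's inequality for $M-\psi$, followed by (14), gives $\psi(\cdot,0)\ge M-C$ on the unit ball $B_1\subset\mathbb R^n$.

Let $A=B_1\cap\{u=1\}$. We claim that $|A|\ge c$. The harmonic function $f=1-\partial_y\psi$ takes values in $[0,2]$ and has boundary values $1+u$. Let $P_y$ be the half-space Poisson kernel. Comparison on $0<y<1$ gives
$$f\le2P_y*\mathbf 1_{A\cup B_1^c}+2y,\qquad\text{hence}\qquad f(0,y)\le C(|A|y^{-n}+y).$$
On the other hand, $\int_0^tf(0,y)\,dy=t+M-\psi(0,t)\ge t$. The interval $(0,t/4)$ contributes at most $t/2$. So $\frac12\le C(|A|t^{-n}+t)$ for $t<1$, and a small fixed $t$ proves the claim.

Now compare $u$ with $u-2\cdot\mathbf 1_A$. The interfacial energy increases by at most $C$. Let $G$ be the Fourier multiplier $\tanh(L|\xi|)/|\xi|$. The field energy changes by
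$$-2\int_A\psi(\cdot,0)+2\int_A G\mathbf 1_A.$$
Since $n\ge2$,
$$\int_AG\mathbf 1_A\le|A|+\frac{|A|^2}{L^{n}}\sum_{\xi\in\frac{2\pi}L\mathbb Z^n,\ |\xi|\le1}\min\{L,|\xi|^{-1}\}\le C.$$
Minimality gives $2|A|(M-C)\le C$, so $M\le C$.

Interior estimates and (14) now give $|\nabla\psi(\cdot,1)|\le C$ and $|\partial_y\nabla\psi|\le C/y$. Hence $|\nabla\psi|\le C\log(e/y)$ for $y\le1$. For $s=|x-x'|\le1$, a path through height $s$ yields
$$|\psi(x,0)-\psi(x',0)|\le Cs\log(e/s)\le Cs^{3/4}.\qquad∎$$

**Lemma 8.** If $n\ge2$, there is $r_0=r_0(d)$ such that, for $r_0\le r\le L/2$,
$$E(u,b,Q_r)\le\sigma^*r^n+Cr^{n-1}+C\int_{\Gamma_r}y|\nabla\psi|^2 .$$

*Proof.* **Step 1: separating the boundary flux.** Let $\omega$ minimize the Dirichlet integral in $Q_r$ among functions equal to $\psi$ on the bottom. Put $\psi_0=\psi-\omega$. This is the over-relaxed potential of [BJO].

Even reflections extend $\omega$ harmonically to the slab $0<y<2r$, with boundary data bounded in $C^{0,3/4}$. Hence $|\omega|\le C$ and $|\omega(x,y)-\psi(x,0)|\le Cy^{3/4}$. Together with (14) and Lemma 7, this gives
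$$|\psi_0|\le C\min\{1,y^{3/4}\}.$$
Let $\rho=-\partial_y\psi_0(\cdot,0)$ and $s(x)=\operatorname{dist}(x,\partial q_r)$. Odd reflection across the bottom and interior estimates give
$$|\rho|\le C\min\{s^{-1/4},s^{-1}\},\qquad|\nabla\rho|\le Cs^{-2}.\tag{15}$$
In particular $\rho\in L^2(q_r)$.

The field $-\nabla\omega$ carries $u-\rho$ with zero flux. Indeed, (1) holds for test functions vanishing on the bottom, by the definition of $\omega$. It holds for test functions vanishing near $\overline{\Gamma_r}$, by the equations for $\psi$ and $\psi_0$. Sums of these include all smooth functions vanishing near $\partial q_r\times\{0\}$. Such functions are dense in $H^1(Q_r)$, because this edge has codimension two.

Suppose now that $\tilde u\in BV(q_r;\{\pm1\})$ and that $\tilde b$ carries $\tilde u-\rho$ with zero flux. Replacing $(u,b)$ in $Q_r$ by $(\tilde u,\tilde b-\nabla\psi_0)$ gives an admissible periodic pair. Testing (1) with $\psi_0$ shows that $\int\tilde b\cdot\nabla\psi_0=0$. By minimality,
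$$E(u,b,Q_r)\le|D\tilde u|(q_r)+\frac12\int_{Q_r}|\tilde b|^2+\frac12\int_{Q_r}|\nabla\psi_0|^2+Cr^{n-1}.\tag{16}$$

**Step 2: modulated stripes.** Fix a large integer $K=K(d)$. For $r\ge r_0$, choose $h\in[3,4]$ with $r/(Kh)\in\mathbb N$ and $|h-h_*|\le C/r$. Divide $q_r$ into cubic blocks of side $Kh$. By (15), $K$ can be chosen so that the mean of $|\rho|$ is at most $1$ on each block touching $\partial q_r$, and $|\rho|\le\frac12$ on all other blocks.

We use a standard consequence of the trace and Poincaré inequalities. A mean-zero function $f$ on a cube $B$ of side $\ell$ is carried with zero flux in $B\times(0,\ell)$ by a field of $L^2$ norm at most $C\ell^{1/2}\|f\|_{L^2}$. Zero-flux fields may be extended by zero and added.

On each boundary block, choose $\tilde u$ with at most one flat interface and with the same mean as $\rho$. Carry $\tilde u-\rho$ by the field just described. Including all jumps on their faces, these blocks cost at most $Cr^{n-1}$ in total.

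Divide the other blocks into cells $\mathcal C$ of side $h$. Let $m_{\mathcal C}$ be the mean of $\rho$ on $\mathcal C$, and let $s_{\mathcal C}=\operatorname{dist}(\mathcal C,\partial q_r)$. On $\mathcal C$ use the pair from Lemma 6 with $m=m_{\mathcal C}$ and $H=r$, reflected in $x_1$ in every second layer of cells along $x_1$. Add a zero-flux field carrying $m_{\mathcal C}-\rho$, whose norm is at most $Cs_{\mathcal C}^{-2}$ by (15). The cell then costs at most
$$h^ne_\infty(h)+Ce^{-cr}+Cs_{\mathcal C}^{-2}.$$

There is no jump between neighbouring cells in the $x_1$ direction. Between other neighbours, the jump costs $h^{n-1}|m_{\mathcal C}-m_{\mathcal C'}|\le Cs_{\mathcal C}^{-2}$. Since $\sum_{\mathcal C}s_{\mathcal C}^{-2}\le Cr^{n-1}$, (11) gives
$$|D\tilde u|(q_r)+\frac12\int_{Q_r}|\tilde b|^2\le\sigma^*r^n+Cr^{n-1}.\tag{17}$$

**Step 3: the energy of $\psi_0$.** We claim that
$$\int_{\Gamma_r}\frac{\psi_0^2}y\le C\int_{Q_r}|\nabla\psi_0|^2.\tag{18}$$
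On the top face, this follows from Cauchy–Schwarz along vertical lines. On a face normal to the $x_i$ axis,
$$\psi_0^2\le\int_{-r/2}^{r/2}\Big(\frac{\psi_0^2}r+2|\psi_0||\partial_i\psi_0|\Big)dx_i.$$
Divide by $y\le r$, integrate, and use Hardy's inequality $\int\psi_0^2/y^2\le4\int|\partial_y\psi_0|^2$. This proves (18).

Since $\int\nabla\omega\cdot\nabla\psi_0=0$, integration by parts gives
$$\int_{Q_r}|\nabla\psi_0|^2=\int_{Q_r}\nabla\psi\cdot\nabla\psi_0\le\int_{\Gamma_r}|\psi_0||\nabla\psi|.$$
By Cauchy–Schwarz and (18), the left-hand side is at most $C\int_{\Gamma_r}y|\nabla\psi|^2$. Insert this and (17) into (16). ∎

**Proof of Theorem 1(b).** The lower bound follows from Lemma 5.

For the upper bound, let $l\le r\le L$. The set $q_r\setminus q_l$ splits into at most $2n$ boxes, so Lemma 5 gives
$$E(u,b,Q_l)-\sigma^*l^n\le E(u,b,Q_r)-\sigma^*r^n+Cr^{n-1}.\tag{19}$$
If $n=1$ or $l>L/4$, take $r=L$ and use part (a).

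Now let $n\ge2$ and $r_0\le l\le L/4$. We use the classical Carleson estimate for bounded harmonic functions (cf. [FS]), whose proof is short. Take a cutoff $\chi\in[0,1]$ equal to $1$ on $Q_{2l}$ and vanishing near $\Gamma_{4l}$, with $|\nabla^j\chi|\le Cl^{-j}$ for $j=1,2$. Green's formula and Lemma 7 give
$$2\int_{Q_{4l}} y\chi|\nabla\psi|^2=\int_{Q_{4l}}\psi^2\Delta(y\chi)+\int_{q_{4l}}(\chi\psi^2)(\cdot,0)\le Cl^n .$$
Hence some $r\in(l,2l)$ satisfies $\int_{\Gamma_r}y|\nabla\psi|^2\le Cl^{n-1}$. Lemma 8 and (19) give the result.

The case $l<r_0$ follows from the case $l=r_0$ after enlarging $C$. ∎

## 5. Equipartition

**Proof of Theorem 1(c).** Write $P=l^{-n}|Du|(q_l)$ and $F=\frac12l^{-n}\int_{Q_l}|b|^2$. By (b), $P+F=\sigma^*+O(1/l)$.

For the general bound we use the dilation argument of [ACO, BJO]. Applying Lemma 5 to the pair dilated by $t\in[\frac12,2]$ gives $P/t+tF\ge\sigma^*-C/l$. The choices $t=1\pm\frac12l^{-1/2}$ yield $|P-F|\le Cl^{-1/2}$.

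For the improved bound, observe that the stated assumptions imply
$$L^{n-\alpha}\le l^{n-2}.$$
We may assume $l\ge2$. The minimizer is nonconstant, since constants have energy density $L/2$. Put $h=2/p(u)$. By (a), (12) and the bounds on $e_L$ preceding (12),
$$|h-h_*|\le\frac CL,\qquad\frac1L\sum_j\big(N_{\lambda_j}(u)-Y_{\lambda_j}(h)\big)\le CL^{-\alpha}.$$
All terms of the sum are nonnegative, and at least $cL$ of the $\lambda_j$ lie in $[1,2]$. For one such $\lambda$, therefore, $N_\lambda(u)-Y_\lambda(h)\le CL^{-\alpha}$.

It suffices to prove
$$|Du|(q_l)=\frac2h\,l^n+O(l^{n-1}),\tag{20}$$
because $2/h=\sigma^*/2+O(1/L)$. Statement (20) keeps its form under dilation by $\lambda\in[1,2]$. We may thus assume $\lambda=1$ and $h\in[3,8]$. Then (8) gives
$$\delta_h(\mathbb T)\le CL^{n-\alpha}\le Cl^{n-2}.$$

We compare the calibrations of Section 2 for the parameters $h$ and $h+t$, where $|t|\le1$. The function $v$ is the same for both. On this parameter range, $Z$ is bounded below and is Lipschitz in the parameter, uniformly in $w$. So $\phi$ changes by at most $C|t|w$, and $g$ by at most $C|t|w^2$.

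Since $|v|\le1$ and $|\Delta v|\le2$, interior estimates bound $w$ uniformly, and bound $\nabla^2v$ in $L^2$ on every unit cube. In particular,
$$|W_{h+t}-W_h|\le C|t|(1+|\nabla^2v|).$$

Lift to $\mathbb R^n$. Take a cutoff $\eta$ with $|\nabla\eta|\le C$ and either $\mathbf 1_{q_{l-1}}\le\eta\le\mathbf 1_{q_l}$ or $\mathbf 1_{q_l}\le\eta\le\mathbf 1_{q_{l+1}}$. Subtract the two identities (3), test with $\eta$, and use $\delta_{h+t}\ge0$:
$$\big(J(h+t)-J(h)\big)\int\eta\,d|Du|-\big(a^2(h+t)-a^2(h)\big)\int\eta\ \ge\ -Cl^{n-2}-C|t|l^{n-1}.$$
We have $(a^2)'=a(1-a^2)\ge c$ and $J'=\frac h2(a^2)'$. Also $\int\eta\,d|Du|\le Cl^n$ by (b). Taylor's formula gives
$$tJ'(h)\Big(\int\eta\,d|Du|-\frac2h\int\eta\Big)\ge-C\big(l^{n-2}+|t|l^{n-1}+t^2l^n\big).$$
Taking $t=\pm1/l$ and both choices of $\eta$ proves (20). ∎

## 6. Exact stripes at incompatible sizes

We start from the Fourier certificate of [R] and perturb it so that its first double zero splits in two. The perturbed certificate then has the wrong sign on a short interval. We place that interval inside a gap of the spectrum of the torus.

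For $u\in BV(\mathbb T;\{\pm1\})$ put
$$D(t)=\sum_\xi|\hat u(\xi)|^2\cos(t|\xi|)-1+p(u)t .$$
For stripes of width $h$, $D$ vanishes on $[0,h]$. The next lemma is a form of Reggiani's geometric inequality, and its proof follows his dimension-lifting idea.

**Lemma 9.** Let $n\le7$. If $\mathcal K\ge0$ is convex and integrable on $(0,h]$, with $\mathcal K(h)=0$, then $\int_0^h\mathcal KD\,dt\ge0$.

*Proof.* By adding dummy variables, assume $n=7$. Let $\Omega_m(s)$ and $\mu_m$ be the means of $\cos(s\theta_1)$ and $|\theta_1|$ over $\theta\in S^{m-1}$. Put
$$D_m(t)=\sum_\xi|\hat u(\xi)|^2\Omega_m(t|\xi|)-1+\mu_mp(u)t.$$
Then $D_1=D$. The standard identities $\Omega_m=\Omega_{m+2}+\frac sm\Omega_{m+2}'$ and $\mu_m=(1+\frac1m)\mu_{m+2}$ give
$$D_m=D_{m+2}+\frac tmD_{m+2}'\qquad(t>0).$$
Termwise differentiation is justified because $s\Omega_{m+2}'(s)$ is bounded.

Since $u=\pm1$, $|\mathbb T|D_7(t)$ is the mean over $\theta\in S^6$ of
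$$t\,|\theta\cdot Du|(\mathbb T)-\int_{\mathbb T}|u(x+t\theta)-u(x)|\,dx.$$
This vanishes at $t=0$ and is nondecreasing, by the $BV$ translation inequality. Hence $D_5\ge0$. Integrating by parts,
$$\int_0^s(s-t)D_1\,dt=\int_0^stD_3\,dt=\frac{s^2}3D_5(s)+\frac13\int_0^stD_5\,dt\ge0.$$
Finally, $\mathcal K$ is a positive superposition of the functions $t\mapsto(s-t)_+$ with $0<s\le h$. ∎

**Proof of Theorem 3.** Put $h=L/(2r_i)$, $k=\pi/h$ and $k_*=\pi/h_*$. Let $k_-<k<k_+$ be consecutive elements of the spectrum $\frac{2\pi}L\mathcal R_n$. Then
$$cL^{-2}\le|k_\pm-k|\le\frac{2\pi}L,\qquad0.39(k_--k)\le k_*-k\le0.39(k_+-k).\tag{21}$$

With $\lambda_j=(j+\frac12)\pi/L$, sum Reggiani's one-dimensional kernels and add a perturbation:
$$\mathcal K_\tau(t)=\frac1L\sum_j\frac{\sinh(\lambda_j(h-t))}{\lambda_j(1+\cosh\lambda_jh)}-\tau\frac{\sin kt}k,\qquad0<t\le h.$$
The terms with $\lambda_j\in[1,2]$ show that $\mathcal K_0$ and $\mathcal K_0''$ are both at least $c(h-t)$. Since $|\sin kt|\le k(h-t)$, Lemma 9 applies to $\mathcal K_\tau$ for all $|\tau|\le c$.

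Define
$$\Theta(s)=\frac1L\sum_j\frac{s^2-k^2}{(1+\cosh\lambda_jh)(s^2+\lambda_j^2)},\qquad \Phi_\tau(s)=(1+\cos hs)\,\frac{\Theta(s)-\tau}{s^2-k^2},$$
with $\Phi_\tau(k)=0$ by continuity. Elementary integration gives
$$\frac{\tanh(Ls)}{2s}=\int_0^h\mathcal K_\tau(t)\cos(st)\,dt+\Phi_\tau(s).$$
The first moment of the $j$-th summand in $\mathcal K_0$ is $\frac{h^2}2Y_{\lambda_j}'(h)$. Consequently
$$1-\int_0^ht\mathcal K_\tau\,dt=\frac h{k^2}(\tau-\tau_0),\qquad\tau_0:=\frac{k^2h}2e_L'(h).$$
Inserting these identities into (10) gives
$$\mathcal E_L(u)=\int_0^h\mathcal K_\tau+\frac h{k^2}(\tau-\tau_0)p(u)+\int_0^h\mathcal K_\tau D+\sum_\xi\Phi_\tau(|\xi|)|\hat u(\xi)|^2 .$$

The last two terms vanish for stripes of width $h$, whose frequencies have modulus an odd multiple of $k$. Since $\Theta$ is increasing, $\Phi_\tau\ge0$ on the entire spectrum whenever $\Theta(k_-)\le\tau\le\Theta(k_+)$. For such $\tau$ with $|\tau|\le c$, every $u$ therefore satisfies
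$$\mathcal E_L(u)\ge e_L(h)+\frac h{k^2}(\tau-\tau_0)\Big(p(u)-\frac2h\Big).\tag{22}$$

It remains to show that $\tau_0$ lies in the interior of this range. The cosine transform of $(1+\cosh s)^{-1}$ on $(0,\infty)$ is $\pi t/\sinh\pi t$. Writing $(s^2+\pi^2)^{-1}=\pi^{-1}\int_0^\infty e^{-\pi t}\cos(st)\,dt$, we obtain
$$\int_0^\infty\frac{ds}{(1+\cosh s)(s^2+\pi^2)}=\int_0^\infty\frac{2t\,dt}{e^{2\pi t}-1}=\frac1{12}.$$
Convergence of Riemann sums now gives, as $L\to\infty$,
$$\Theta(k_\pm)=\Big(\frac{h_*}{12\pi}+o(1)\Big)(k_\pm^2-k^2)=\Big(\frac16+o(1)\Big)(k_\pm-k).$$
Since $e_\infty'(h)=2\pi^{-2}(k_*^2-k^2)$,
$$\tau_0=\Big(\frac{7\zeta(3)}{2\pi^2}+o(1)\Big)(k_*-k)+O(e^{-cL}).$$
Now $0.39\cdot7\zeta(3)/(2\pi^2)<0.1663<\frac16$. By (21), for large $L$ we have $\Theta(k_-)<\tau_0<\Theta(k_+)$, and all three numbers tend to $0$.

Thus (22) holds for values of $\tau$ on both sides of $\tau_0$. For some $\varepsilon>0$ and every $u$,
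$$\mathcal E_L(u)\ge e_L(h)+\varepsilon\,|p(u)-2/h| .$$
Stripes of width $h$ are therefore minimizers. Every minimizer has $p(u)=2/h$ and gives equality in the first inequality of (12), so it is striped.

The density statement follows because the hypothesis covers a fraction $0.78$ of each gap of $\mathcal R_n$, and these gaps have length at most $1$. ∎

**Remark.** Choosing $L/(2h_*)=r_1+0.39(r_2-r_1)$ in Theorem 3 gives
$$\sigma^{\rm per}(Q_L)-\sigma^*\ge c\,(r_2-r_1)^2L^{-2}.$$
We have $r_2-r_1=1$ for $n=1$, and $r_2-r_1\ge c/L$ in general. Hence the exponent $\alpha$ in Theorem 1(a) is optimal for $d=2$ and for $4\le d\le8$.

For $d=3$ and $\beta\ge0$, this bound and (13) show that the rate $O(L^{-4+4\beta})$ holds if and only if the gaps between sums of two squares near $X$ are $O(X^\beta)$.
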